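\documentclass[12pt]{amsart}

\usepackage{amssymb,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\GL}{\mathrm{GL}_3^+}

\begin{document}

\title[Engel structures adapted to open books]{A short construction of Engel structures adapted to open books}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Colin, Presas and Vogel proved that an open book of a $4$-manifold supports an Engel structure if its binding consists of tori and its monodromy preserves a framing up to homotopy. We give a shorter proof. The Engel structure is written down by means of differential forms, the monodromy is never modified, and the extension over the binding comes from the fact that a loop of rotations with an even number of turns is contractible in $\mathrm{SO}(3)$.
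\end{abstract}

\maketitle

\section{Introduction}

Open books have been a source of contact structures ever since W.~Thurston and H.~Winkelnkemper \cite{tw} built a contact form out of an arbitrary open book of a closed oriented $3$-manifold. E.~Giroux \cite{giroux} later showed that all cooriented contact structures arise in this way. The argument of \cite{tw} is very short: one writes a $1$-form on the mapping torus, takes a constant large, and extends over the binding.

Engel structures exist on all parallelizable $4$-manifolds by a theorem of T.~Vogel \cite{vogel}. V.~Colin, F.~Presas and Vogel \cite{cpv} proved that they can be adapted to any open book whose binding consists of tori and whose monodromy preserves a framing up to homotopy relative to the boundary. (Giroux's converse has no such counterpart, since some parallelizable $4$-manifolds have no open book at all \cite{ls}.) In this note we reprove their result, Theorem~\ref{t:main} below, by an argument close in form to that of \cite{tw}. We also deduce its consequence for parallelizable manifolds, Corollary~\ref{c:par}. The results of \cite{cpv} on looseness and stabilization are not discussed.

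The proof in \cite{cpv}, the only earlier one we know, first constructs the isotropic foliation. Gray's theorem turns the monodromy into a contactomorphism, and a contact Hamiltonian bends the suspension flow near the binding. The Engel structure is then closed up along a graph on which two Legendrian line fields agree. To extend it over the binding one prescribes the singularities of a characteristic foliation on a disc, applies convex surface theory and the Poincar\'e--Hopf theorem, and matches twisting numbers. Two observations make all of these steps unnecessary.
\begin{itemize}
\item A $1$-form which is contact on the fibers of a fibration $\theta$ defines an even contact structure, whatever its $d\theta$-component. So a path of contact forms can be used as it stands, and its $d\theta$-component can be chosen to fit the binding.
\item If the Engel structure is written as $\ker\alpha\cap\ker\re(e^{ik\theta}\omega)$, then a single identity, equation~\eqref{e:key}, reduces the extension problem to contracting a loop of rotations with $k+1$ turns.
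\end{itemize}

We keep the general plan of \cite{cpv}: Eliashberg's theorem on the page, a large odd number of turns along the mapping torus, and a sheared prolongation near the binding. Fast rotation on mapping tori and the use of quaternions in Corollary~\ref{c:par} go back to H.~Geiges, see \cite{vogel} and \cite[Section~4]{cpv}. Leafwise contact structures were obtained from Eliashberg's theorem in \cite{cpp}. As in \cite{cpv}, this $3$-dimensional theorem is the only deep result used.

\section{Engel structures and contact coframings}

A $1$-form $\alpha$ on a $4$-manifold defines an \emph{even contact structure} $\EE=\ker\alpha$ if $\alpha\wedge d\alpha$ has no zeros. The kernel $\WW$ of this $3$-form is the \emph{isotropic foliation} of $\EE$. It is transverse to a hypersurface exactly when $\alpha$ restricts to a contact form there. A plane field $\DD$ is an \emph{Engel structure} if $[\DD,\DD]$ is an even contact structure.

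\begin{defn}
A \emph{coframing} of an oriented $3$-manifold is a pair $(\alpha,\omega)$ of a real and a complex $1$-form with $\alpha\wedge\re\omega\wedge\im\omega>0$. It is \emph{contact} if in addition $\alpha\wedge d\alpha>0$.
\end{defn}

Two coframings differ by a map to $\GL(\R)\simeq\mathrm{SO}(3)$. Multiplication of $\omega$ by $e^{it}$, $t\in S^1=\R/2\pi\Z$, is a loop of rotations which generates $\pi_1(\mathrm{SO}(3))=\Z/2$.

The following form of the theorems of Lutz, Martinet and Eliashberg is all that we need from contact topology.

\begin{thm}\label{t:el}
Let $Z$ be a compact oriented $3$-manifold and $B\supset\partial Z$ a closed subset.
\begin{itemize}
\item[(i)] A coframing which is contact near $B$ can be made contact by a homotopy fixed near $B$.
\item[(ii)] Let $Z\setminus B$ be connected. Suppose that two contact coframings are joined by a homotopy fixed near $B$ and near a standard overtwisted disc in $Z\setminus B$. Then they are joined by a smooth path of contact coframings fixed near $B$.
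\end{itemize}
\end{thm}

For cooriented plane fields in place of coframings, see \cite{el} or \cite[Theorems~1.1 and~1.2]{bem}. There the new path in (ii) is obtained by deforming the given one with fixed ends. The projection $(\alpha,\omega)\mapsto\ker\alpha$ is pointwise a fiber bundle, so these deformations lift to coframings and stay fixed near $B$ and at the ends. This gives the statement above.

Engel structures will come from the next lemma. It expresses two known constructions in terms of forms: (a) is fast rotation and (b) is Cartan's prolongation, see \cite{montgomery,vogel}.

\begin{lemma}\label{l:engel}
Let $\alpha$ be a real and $\omega$ a complex $1$-form on a compact $4$-manifold $V$, and let $f\colon V\to S^1$ be smooth. In each of the following cases
\[
\DD=\ker\alpha\cap\ker\re(e^{if}\omega)
\]
is an Engel structure with $[\DD,\DD]=\ker\alpha$.
\begin{itemize}
\item[(a)] $(\alpha,\omega)$ restricts to a contact coframing on every fiber of a fibration $\theta\colon V\to S^1$, we have $\alpha\wedge d\alpha\wedge\omega=0$, and $f=k\theta$ for a sufficiently large integer $k$.
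\item[(b)] $V=Z\times S^1$, the pair $(\alpha,\omega)$ is pulled back from a contact coframing of $Z$, and the derivative of $f$ along $S^1$ has no zeros.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\beta=\re(e^{if}\omega)$. In both cases $\alpha\wedge d\alpha$ has no zeros and $\alpha\wedge\beta\wedge d\alpha=0$. Moreover,
\[
\alpha\wedge\beta\wedge d\beta=-df\wedge\alpha\wedge\re\omega\wedge\im\omega+\alpha\wedge\beta\wedge\re(e^{if}d\omega).
\]
In case (a) the first term is $k$ times a fixed volume form, and the second is bounded independently of $k$. In case (b) the first term is a volume form, and the second vanishes because $\dim Z=3$. Hence $\alpha\wedge\beta\wedge d\beta$ has no zeros. So $\DD$ is a plane field with $d\alpha|_\DD=0$ and $d\beta|_\DD\neq0$ everywhere, which means that $[\DD,\DD]=\ker\alpha$.
\end{proof}

\section{Open books with toric binding}\label{s:books}

Let $Y$ be a compact oriented $3$-manifold whose boundary is non-empty and consists of tori, and let $h$ be a diffeomorphism of $Y$ equal to the identity near $\partial Y$. As usual for a page, each component of $Y$ has boundary. It is therefore preserved by $h$, and we may take $Y$ connected.

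Fix a collar $U=\partial Y\times[1,3]$ near which $h$ is the identity, with second coordinate $r$ and $\partial Y=\{r=1\}$. Let $A=\partial Y\times[1,2]$. On each boundary torus choose coordinates $x,y\in S^1$ such that $dx\wedge dr\wedge dy>0$. Let $D^2\subset\C$ be the disc of radius $2$, with polar coordinates $(r,\theta)$. The \emph{relative mapping torus} $M$ of $h$ is the union of
\[
Y_h=Y\times[0,2\pi]\big/\,(p,2\pi)\sim(h(p),0)\qquad\text{and}\qquad N=\partial Y\times D^2,
\]
which overlap in $A\times S^1$. Its open book has binding $K=\partial Y\times\{0\}$, and its fibration $\theta\colon M\setminus K\to S^1$ is the last coordinate on both pieces. The pages are the closures of the fibers and are oriented like $Y$. Every open book with toric binding on a closed connected oriented $4$-manifold is of this form.

On each component of $N$ we put
\[
\phi=y-\theta,\qquad z=re^{i\phi},\qquad \lambda=dx+r^2d\phi .
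\]
The function $z=e^{iy}\,\overline{re^{i\theta}}$ is smooth, and $((x,z),y)$ identifies the component with $(S^1\times D^2)\times S^1$. The pair $(\lambda,dz)$ is a contact coframing of the solid torus $S^1\times D^2$, and $dz=e^{i\phi}(dr+ir\,d\phi)$. We regard forms on the solid torus as forms on $N$ by pulling them back.

\section{Even contact structures on the mapping torus}

We use the notion of adaptedness of \cite[Definitions~4.1 and~5.1]{cpv}.

\begin{defn}\label{d:adapted}
An even contact structure $\EE$ on $M$ is \emph{adapted} to the open book if
\begin{itemize}
\item[(1)] $\WW$ is transverse to the fibers of $\theta$, and $\EE$ induces positive contact structures on them;
\item[(2)] $\EE$ is transverse to $K$, while $\WW$ is tangent to $K$ and linear on each of its tori;
\item[(3)] every page has a collar of $K$ all of whose level tori have linear characteristic foliations.
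\end{itemize}
An Engel structure $\DD$ is \emph{adapted} if $[\DD,\DD]$ is.
\end{defn}

We say that $h$ \emph{preserves a framing} if $Y$ has a framing $e$ which is homotopic to $h_*e$ relative to $\partial Y$.

\begin{prop}\label{p:forms}
If $h$ preserves a framing, then there are $1$-forms $\alpha,\omega$ on $Y_h$ which restrict to a contact coframing on every fiber, satisfy $\alpha\wedge d\alpha\wedge\omega=0$, and are given on each component of $A\times S^1$ by
\begin{equation}\label{e:collar}
\alpha=\lambda,\qquad \omega=e^{i(ax+by)}(dr+ir\,d\phi),
\end{equation}
with integers $a,b$ depending on the component.
\end{prop}

\begin{proof}
By hypothesis some coframing $c$ is homotopic to $h^*c$ relative to $\partial Y$. View the homotopy as a family of maps $Y\to\GL(\R)$. Precompose it with a map which collapses a neighborhood of $U$ onto $\partial Y$ and moves points only within a slightly larger collar. The homotopy keeps its ends and is now fixed near $U$. Since $h$ is the identity there, we are free to change $c$ on $\{r<3\}$, provided that we make the same change throughout the homotopy.

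As $\pi_2(\mathrm{SO}(3))=0$, a map $T^2\to\mathrm{SO}(3)$ is determined up to homotopy by its effect on $\pi_1$. So on each component of $U$ the coframing $c$ is homotopic to one of the contact coframings
\begin{equation}\label{e:model}
\bigl(dx+r^2dy,\ e^{i(ax+by)}(dr+ir\,dy)\bigr),\qquad a,b\in\Z,
\end{equation}
and we may assume that it equals \eqref{e:model} near $A$. All coframings of a ball are homotopic, so we may also assume that $c$ is contact near a standard overtwisted disc $\Delta\subset\{2<r<3\}$.

Theorem~\ref{t:el}(i) deforms $c$ into a contact coframing $c_0$, and the homotopies $c_0\simeq c\simeq h^*c\simeq h^*c_0$ are all fixed near $A\cup\Delta$. By Theorem~\ref{t:el}(ii) there is a path $c_t$, $t\in[0,2\pi]$, of contact coframings from $c_0$ to $h^*c_0$, all equal to \eqref{e:model} on $A$. We take it to be constant near its ends. It then defines smooth forms $\alpha',\omega'$ on $Y_h$ which vanish on $\partial_\theta$ and restrict to $c_t$ on the fiber over $t$.

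Adding multiples of $d\theta$ does not affect these restrictions. Extend $r^2$ from $A\times S^1$ to any smooth function $\rho$ on $Y_h$, and put $\alpha=\alpha'-\rho\,d\theta$. Since $\alpha$ is contact on the fibers, $\alpha\wedge d\alpha\wedge d\theta$ is a volume form. Hence there is a unique function $g\colon Y_h\to\C$ for which $\omega=\omega'+g\,d\theta$ satisfies $\alpha\wedge d\alpha\wedge\omega=0$. On $A\times S^1$ we have $\alpha=\lambda$ and $\alpha\wedge d\alpha=2r\,dx\wedge dr\wedge d\phi$, so uniqueness gives \eqref{e:collar}.
\end{proof}

\section{Engel structures adapted to open books}

We can now prove the main result of \cite{cpv} and its corollary (Theorem~5.3 and Corollary~5.4 there).

\begin{thm}\label{t:main}
Let $Y$ and $h$ be as in Section~\ref{s:books}. If $h$ preserves a framing, then its relative mapping torus has an Engel structure adapted to the open book.
\end{thm}

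\begin{cor}\label{c:par}
On a closed oriented parallelizable $4$-manifold, each open book whose binding consists of tori has an adapted Engel structure.
\end{cor}

\subsection{Contact coframings of the solid torus}

\begin{lemma}\label{l:cap}
For every $n\geq1$ there is a contact coframing $(\alpha_n,\omega_n)$ of $S^1\times D^2$ which equals $(\lambda,e^{-2in\phi}dz)$ for $r\geq1$ and has $\alpha_n=\lambda$ near $r=0$.
\end{lemma}

\begin{proof}
The loop of rotations $\phi\mapsto e^{-2in\phi}$ makes an even number of turns, so it is contractible in $\mathrm{SO}(3)$. Thus there is a smooth map $D^2\to\mathrm{SO}(3)$ which is the rotation $e^{-2in\phi}$ for $r\geq1/2$ and the identity near $0$. Apply it to $(\lambda,dz)$. The resulting coframing is contact near $B=\{r=0\}\cup\{r\geq1\}$, and Theorem~\ref{t:el}(i) makes it contact everywhere.
\end{proof}

The appeal to Theorem~\ref{t:el} is only a convenience here. Remark~\ref{r:lutz} gives explicit formulas.

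\subsection{Proof of Theorem~\ref{t:main}}

Take $\alpha,\omega$ from Proposition~\ref{p:forms}. By Lemma~\ref{l:engel}(a),
\[
\DD=\ker\alpha\cap\ker\re(e^{ik\theta}\omega)
\]
is an Engel structure on $Y_h$ for all large $k$. Fix such a $k=2n-1$ which is odd and exceeds all the numbers $|b|$. On a component of $A\times S^1$ we have $\theta=y-\phi$, so \eqref{e:collar} gives
\begin{equation}\label{e:key}
e^{ik\theta}\omega=e^{if}\cdot e^{-2in\phi}dz,\qquad\text{where } f=ax+(b+k)y .
\end{equation}
The map $f$ is defined on the whole corresponding component of $N$. Therefore $\DD$ extends smoothly over this component as
\[
\DD=\ker\alpha_n\cap\ker\re(e^{if}\omega_n).
\]
Since $b+k\neq0$, this is an Engel structure by Lemma~\ref{l:engel}(b), applied in the coordinates $((x,z),y)$.

It remains to check Definition~\ref{d:adapted} for $\EE=[\DD,\DD]$, which is $\ker\alpha$ on $Y_h$ and $\ker\alpha_n$ on $N$. The form $\alpha$ is a positive contact form on the fibers of $Y_h$. In a component of $N$, the fiber over $t$ projects to $S^1\times(D^2\setminus\{0\})$ by the orientation preserving diffeomorphism $(x,r,y)\mapsto(x,re^{i(y-t)})$. So $\alpha_n$ is a positive contact form on it, and (1) holds.

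Near $K$ we have $\EE=\ker\lambda$, so the leaves of $\WW$ are the circles on which $x$ and $z$ are constant. On $K=\{z=0\}$ the form $\lambda$ restricts to $dx$ and $\WW$ is spanned by $\partial_y$, which gives (2). Finally, in every page $\lambda$ restricts on each torus $\{r=\mathrm{const}\}$ to the form $dx+r^2dy$, which has constant coefficients. This gives (3). \qed

\subsection{Proof of Corollary~\ref{c:par}}

We may assume that the manifold is connected and write it as $M=Y_h\cup N$. We have to show that $h$ preserves a framing.

Choose a vector field $W$ with $W=\partial_y+\partial_\theta$ on $N$, in the coordinates $(x,y,r,\theta)$, and with $d\theta(W)=1$ on $M\setminus K$. It has no zeros. If we identify $TM$ with $M\times\mathbb{H}$, then $(W,\mathbf{i}W,\mathbf{j}W,\mathbf{k}W)$ is a framing. The last three dual forms give a pair $(\alpha,\omega)$ which trivializes the annihilator of $W$. After changing the sign of $\alpha$ if necessary, this pair restricts to a coframing on every fiber.

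On each component of $N$, the pair $(\lambda,dz)$ is another such trivialization. By the classification of maps $T^2\to\mathrm{SO}(3)$ used above, we may deform $(\alpha,\omega)$ until it equals $(\lambda,e^{i(ax+by)}dz)$ there. Now restrict $(\alpha,e^{i\theta}\omega)$ to $Y\times\{t\}$ for $t\in[0,2\pi]$. We obtain a path of coframings $c_t$ from $c_0$ to $h^*c_0$. On $A$ it is given by \eqref{e:model} with $b+1$ in place of $b$, which does not depend on $t$. So $h$ preserves the framing dual to $c_0$, and Theorem~\ref{t:main} applies. \qed

\begin{rmk}\label{r:lutz}
Lemma~\ref{l:cap} can also be proved by hand with $n$ Lutz twists \cite{lutz}. For small $\varepsilon>0$ choose functions $f_1,f_2,g_1,g_2$ of $r$, equal to $1,r^2,0,r$ for $r\geq\varepsilon$ and to the negatives of these near $0$, such that $f_1f_2'-f_2f_1'>0$ and $f_1g_2-f_2g_1>0$ for $r>0$. Then
\[
\bigl(f_1\,dx+f_2\,d\phi,\ e^{-i\phi}(dr+i(g_1\,dx+g_2\,d\phi))\bigr)
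\]
is a contact coframing. It equals $(-\lambda,d\bar z)$ near $r=0$ and $(\lambda,(\bar z/z)\,dz)$ for $r\geq\varepsilon$.

Let $P=z^n-\delta\chi(r)$, where $0<\delta<2^{-n}$ and $\chi$ is a cutoff function equal to $1$ for $r\leq1/2$ and to $0$ for $r\geq1$. The contact coframing $(\lambda,(\bar P/P)\,dz)$ is as required, except that it is undefined over the $n$ simple zeros $z_j\neq0$ of $P$. Near $z_j$ write $P=(z-z_j)Q_j$. Pull the model above back by $(x,z)\mapsto(x+\im(\bar z_jz),\,z-z_j)$, which preserves $\lambda$ and $dz$, and multiply its complex form by $\bar Q_j/Q_j$. The result agrees with $(\lambda,(\bar P/P)\,dz)$ where $|z-z_j|\geq\varepsilon$, and so it fills in the missing circle.
\end{rmk}

\end{document}
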